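# Key and Schubert positivity for all Kazhdan–Lusztig immanants of flagged Jacobi–Trudi matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paten and Woodruff proved that the Temperley–Lieb immanants of a flagged Jacobi–Trudi matrix are key positive when its row partition is strict. We extend this to all Kazhdan–Lusztig immanants. We also remove the strictness hypothesis: every such immanant becomes key positive after multiplication by an explicit monomial. This monomial is 1 in the strict case, and it is the smallest possible for every strictly increasing flag. Finally, we determine exactly which row partitions and flags make all these immanants Schubert positive. The main tool is that Kraśkiewicz–Pragacz modules induce to projective objects of category $\mathcal O$.

## 1. Introduction

Let $\lambda,\mu\in\mathbb Z^n$ be weakly decreasing, and let $b=(b_1\le\dots\le b_n)$ be a *flag* of positive integers. The *flagged Jacobi–Trudi matrix* is
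$$A^b_{\lambda,\mu}=\big(h_{\lambda_i-\mu_j}(x_1,\dots,x_{b_i})\big)_{i,j=1}^n ,$$
where $h_0=1$ and $h_r=0$ for $r<0$. Adding one constant to all entries of $\lambda$ and $\mu$ does not change the matrix.

For $w\in S_n$, the *Kazhdan–Lusztig immanant* [RS2] of a matrix $A=(a_{ij})$ is
$$\operatorname{Imm}_w(A)=\sum_{v\in S_n}\varepsilon_{w,v}\,a_{1,v(1)}\cdots a_{n,v(n)},\qquad \varepsilon_{w,v}=(-1)^{\ell(v)-\ell(w)}P_{w_0v,\,w_0w}(1).$$
The identity permutation gives the determinant. The 321-avoiding permutations give the Temperley–Lieb immanants [RS1, RS2].

A polynomial is *key positive* (respectively *Schubert positive*) if it is a nonnegative integer combination of key (respectively Schubert) polynomials. Schubert positivity implies key positivity [LS, ReS].

### Known results

- For a constant flag, all Kazhdan–Lusztig immanants are Schur positive (Haiman [Ha], Rhoades–Skandera [RS2]).
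- Flagged skew Schur polynomials, which are determinants of these matrices [Wac], are key positive (Reiner–Shimozono [ReS]). They include the Schubert polynomials of 321-avoiding permutations [BJS].
- If $\lambda$ is strictly decreasing, all Temperley–Lieb immanants of $A^b_{\lambda,\mu}$ are key positive. This can fail for non-strict $\lambda$ (Paten–Woodruff [PW, Theorem 1.1 and Example 1.2]).

To our knowledge, the last result is the strongest previously known for general flags. In related work, Fei [Fe] determines which universal Schubert polynomials are themselves dual canonical basis elements.

### New results

Put
$$D_{\lambda,b}=\prod_{i<n:\ \lambda_i=\lambda_{i+1}}x_1x_2\cdots x_{b_i}.$$

**Theorem A.** *For all $\lambda,\mu,b$ and all $w\in S_n$, the polynomial $D_{\lambda,b}\operatorname{Imm}_w(A^b_{\lambda,\mu})$ is key positive. In particular, if $\lambda$ is strictly decreasing, every Kazhdan–Lusztig immanant of $A^b_{\lambda,\mu}$ is key positive.*

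**Theorem B.** *Fix $\lambda$ and $b$. Then $\operatorname{Imm}_w(A^b_{\lambda,\mu})$ is Schubert positive for all $\mu$ and all $w\in S_n$ if and only if*
$$\lambda_i-\lambda_{i+1}\ \ge\ b_{i+1}-b_i\qquad(1\le i<n).\tag{1}$$

**Theorem C.** *Fix $\lambda$ and a strictly increasing flag $b$. Let $x^\delta$ be a monomial such that $x^\delta\operatorname{Imm}_w(A^b_{\lambda,\mu})$ is key positive for all $\mu$ and $w$. Then $D_{\lambda,b}$ divides $x^\delta$.*

The main theorem of [PW] is the case of Theorem A in which $\lambda$ is strict and $w$ is 321-avoiding. For a constant flag, Theorems A and B each reduce to the Haiman–Rhoades–Skandera theorem.

**Example.** The counterexample of [PW] has $\lambda=(7,7,7,5)$, $\mu=(6,4,3,2)$ and $b=(1,2,2,3)$. The immanant computed there is
$$\kappa_{362}+\kappa_{371}+\kappa_{380}+\kappa_{452}+\kappa_{461}+\kappa_{470}-\kappa_{632}-\kappa_{731}-\kappa_{830}-\kappa_{542}-\kappa_{641}-\kappa_{740}.$$
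Here $D_{\lambda,b}=x_1^2x_2$. For $p>q\ge r$ one has $x_1^2x_2(\kappa_{q,p,r}-\kappa_{p,q,r})=\kappa_{q+2,p+1,r}$. So the product in Theorem A is
$$\kappa_{572}+\kappa_{581}+\kappa_{590}+\kappa_{662}+\kappa_{671}+\kappa_{680}.$$

### Method

Write $\mu v=(\mu_{v(1)},\dots,\mu_{v(n)})$. On power series in new variables $y_1,\dots,y_n$, define
$$\phi_{\mu,w}(f)=\sum_{v\in S_n}\varepsilon_{w,v}\,[y^{\mu v}]f ,$$
where $[y^\alpha]$ extracts a coefficient. For power series $g_1,\dots,g_n$ in one variable $z$, the definitions give
$$\operatorname{Imm}_w\Big(\big([z^{\mu_j}]g_i\big)_{i,j}\Big)=\phi_{\mu,w}\big(g_1(y_1)\cdots g_n(y_n)\big).\tag{2}$$
Our positivity results rest on the following inequalities among the coefficients of a Schubert polynomial.

**Theorem D.** *If $f\in\mathbb Z[y_1,\dots,y_n]$ is Schubert positive, then $\phi_{\mu,w}(f)\ge0$ for every weakly decreasing $\mu\in\mathbb Z^n$ and every $w\in S_n$.*

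We prove Theorem D in §3. The idea of applying the Kazhdan–Lusztig character formula to immanants is Haiman's [Ha]; we combine it with an exact sequence of Watanabe [Wat]. In §§4–5 we expand the products in (2) positively in Schubert polynomials in $y$. Section 6 proves the sharpness statements, and §7 gives applications. Unlike the crystal argument of [PW], our proofs do not give a tableau rule for the coefficients.

## 2. Preliminaries

Write $\mathbb N=\{0,1,\dots\}$, $X_p=x_1\cdots x_p$ and $Y_p=y_1\cdots y_p$, with $X_0=Y_0=1$. We use the following operators, in either alphabet:
$$\partial_if=\frac{f-s_if}{y_i-y_{i+1}},\qquad \pi_if=\partial_i(y_if),\qquad \bar\pi_i=\pi_i-1=y_{i+1}\partial_i,$$
$$R_jf=f(y_1,\dots,y_{j-1},0,y_j,y_{j+1},\dots).$$
The $\bar\pi_i$ satisfy the braid relations, so $\bar\pi_\sigma$ is defined by any reduced word of $\sigma$. Since $\pi_jf$ is symmetric in $y_j,y_{j+1}$ and congruent to $f$ modulo $y_{j+1}$,
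$$R_j\pi_j=R_{j+1}\pi_j=R_{j+1}.\tag{3}$$

### Keys and atoms

For $\alpha\in\mathbb N^m$, the key polynomial $\kappa_\alpha$ and the Demazure atom $\hat\kappa_\alpha$ both equal $y^\alpha$ if $\alpha$ is weakly decreasing. If $\alpha_i>\alpha_{i+1}$, then $\kappa_{\alpha s_i}=\pi_i\kappa_\alpha$ and $\hat\kappa_{\alpha s_i}=\bar\pi_i\hat\kappa_\alpha$. We use these standard facts [LS, ReS].

**(K1)** Each family is a basis of $\mathbb Z[y_1,\dots,y_m]$. Appending a zero to $\alpha$ changes neither polynomial, and adding $\mathbf 1=(1,\dots,1)$ multiplies each by $Y_m$. The operator $\pi_i$ sends keys to keys. It also preserves the span of the atoms indexed by the rearrangements of a given $\alpha$.

**(K2)** Both $\kappa_\alpha$ and $\bar\pi_i\kappa_\alpha$ have nonnegative coefficients. Indeed, $\kappa_\alpha$ and $\pi_i\kappa_\alpha$ are characters of nested Demazure modules.

We also use Lascoux's nonsymmetric Cauchy identity [La, Theorem 6]:
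$$\prod_{i+k\le r+1}\frac1{1-x_ky_i}=\sum_{\alpha\in\mathbb N^r}\kappa_{(\alpha_r,\dots,\alpha_1)}(x)\,\hat\kappa_\alpha(y).\tag{4}$$

### Schubert polynomials

Let $U_m$ be the set of sequences $u=(u_1,\dots,u_m)$ of distinct positive integers. We identify $u$ with the permutation of the positive integers that begins with $u$ and is increasing afterwards.

The Schubert polynomials $\mathfrak S_u$ with $u\in U_m$ form a basis of $\mathbb Z[y_1,\dots,y_m]$. If $u$ is decreasing, then $\mathfrak S_u=\prod_i y_i^{u_i-1}$. For $i<m$, the polynomial $\partial_i\mathfrak S_u$ equals $\mathfrak S_{us_i}$ if $u_i>u_{i+1}$, and is $0$ otherwise. We use Monk's formula and the following classical facts [Mac].

**(S1)** Schubert polynomials have nonnegative coefficients, and their products are Schubert positive. For every partition $\gamma$, the monomial $y^\gamma$ is a Schubert polynomial.

**(S2)** For a partition $(d_1,\dots,d_n)$, the product $\prod_i\prod_{k\le d_i}(y_i+t_k)$ is a sum of terms $\mathfrak S_u(y)\mathfrak S_v(t)$ with $u\in U_n$ and $v\in U_{d_1}$. This is the Cauchy expansion of a dominant double Schubert polynomial.

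**(S3)** In $H_N=\mathbb Z[x_1,\dots,x_N]/(e_1,\dots,e_N)$, the $\mathfrak S_v$ with $v\in S_N$ form a basis, and $\mathfrak S_v=0$ for $v\in U_N\setminus S_N$. The automorphism $x_k\mapsto-x_{N+1-k}$ of $H_N$ sends $\mathfrak S_v$ to $\mathfrak S_{w_0vw_0}$ for $v\in S_N$.

The next two lemmas are versions of known facts (compare [Mag] and [BJK], respectively). We prove the forms we need. For $u\in U_m$, let $u^-$ be obtained by deleting the entry $1$, if present, and subtracting $1$ from all other entries.

**Lemma 1.** *Let $u\in U_m$.*

*(a) If $1$ does not occur in $u$, then $\mathfrak S_u=Y_m\mathfrak S_{u^-}$.*

*(b) If $u_j=1$, then $\mathfrak S_u=Y_{j-1}\,\pi_j\cdots\pi_{m-1}\mathfrak S_{u^-}$ and $R_j\mathfrak S_u=Y_{j-1}\mathfrak S_{u^-}$.*

*In particular, for $p\le m$, $Y_p$ divides $\mathfrak S_u$ if and only if $1\notin\{u_1,\dots,u_p\}$.*

*Proof.* Part (a) holds for decreasing $u$ and is preserved by $\partial_1,\dots,\partial_{m-1}$. The first formula of (b) for $j=m$ follows in the same way, using $\partial_1,\dots,\partial_{m-2}$. It follows for smaller $j$ by downward induction, because $\partial_j(Y_jg)=Y_{j-1}\pi_jg$. Finally, (3) gives $R_j\pi_j\cdots\pi_{m-1}=R_m$, and $R_m$ fixes $\mathfrak S_{u^-}\in\mathbb Z[y_1,\dots,y_{m-1}]$. ∎

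**Lemma 2.** *If $f(x)$ is key positive and divisible by $x_k^d$, then $R_k(x_k^{-d}f)$ is key positive.*

*Proof.* By (K2) we may assume $f=\kappa_\alpha$. We induct on the number of pairs $i<j$ with $\alpha_i<\alpha_j$. If there are none, the result is $0$ or a monomial with weakly decreasing exponents.

Otherwise $\kappa_\alpha=\pi_i\kappa_\beta$, where $\beta$ has fewer such pairs. By (K2), every monomial dividing $\kappa_\alpha$ also divides $\kappa_\beta$.

If $k\notin\{i,i+1\}$, then $R_k(x_k^{-d}\kappa_\alpha)=\pi_{i'}R_k(x_k^{-d}\kappa_\beta)$, where $i'=i$ for $k>i+1$ and $i'=i-1$ for $k<i$. Induction and (K1) finish this case.

If $k\in\{i,i+1\}$, then $(x_ix_{i+1})^d$ divides $\kappa_\alpha$ by symmetry. Hence $\kappa_\beta=(x_ix_{i+1})^dg$ and $\kappa_\alpha=(x_ix_{i+1})^d\pi_ig$ for a polynomial $g$. By (3),
$$R_k(x_k^{-d}\kappa_\alpha)=x_i^dR_{i+1}g=R_{i+1}(x_{i+1}^{-d}\kappa_\beta),$$
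and induction applies. ∎

## 3. Proof of Theorem D

Let $\mathfrak b_n\subset\mathfrak{gl}_n(\mathbb C)$ be the upper triangular matrices, and let $\mathcal O_n$ be the BGG category of $\mathfrak{gl}_n$-modules with weights in $\mathbb Z^n$. Put $\rho=(0,-1,\dots,1-n)$. Let $M(\alpha)$ and $L(\alpha)$ be the Verma module and the simple module of highest weight $\alpha-\rho$. We use the following standard results [Hu, Chapters 1, 3, 7, 8].

**(O1)** Objects of $\mathcal O_n$ have finite length. The category is a direct sum of subcategories indexed by the $S_n$-orbits in $\mathbb Z^n$, and $M(\alpha)$ lies in the summand of the orbit of $\alpha$. Tensoring with a finite-dimensional module in $\mathcal O_n$ preserves projectives.

**(O2)** (BGG reciprocity.) If $\mathcal P$ is projective, then $\dim\operatorname{Hom}(\mathcal P,M(\alpha))$ is the multiplicity of $M(\alpha)$ in a Verma flag of $\mathcal P$.

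**(O3)** (Kazhdan–Lusztig character formula, proved by Beilinson–Bernstein and Brylinski–Kashiwara.) For strictly decreasing $\mu$,
$$[M(\mu v):L(\mu w)]=P_{v,w}(1),\qquad [L(\mu w)]=\sum_v\varepsilon_{w,v}[M(\mu v)].$$

**(O4)** (Translation.) If $\mu'$ is strictly decreasing and $\mu$ is weakly decreasing, there is an exact functor sending $M(\mu'v)$ to $M(\mu v)$ for every $v\in S_n$.

For a finite-dimensional weight $\mathfrak b_n$-module $V$ with weights in $\mathbb Z^n$, put
$$I_n(V)=U(\mathfrak{gl}_n)\otimes_{U(\mathfrak b_n)}(V\otimes\mathbb C_{-\rho}).$$
The functor $I_n$ is exact, and $I_n(V)$ has a Verma flag in which $M(\alpha)$ occurs $\dim V_\alpha$ times. For $a\le n$, let $\mathbb C^a\subset\mathbb C^n$ be the $\mathfrak b_n$-submodule spanned by the first $a$ basis vectors.

**Lemma 3.** *If $T$ is a tensor product of modules $\bigwedge^l\mathbb C^a$ with $a\le n$, then $I_n(T)$ is projective in $\mathcal O_n$.*

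*Proof.* We induct on $n$. The category $\mathcal O_1$ is semisimple, so let $n>1$. Write $T=T'\otimes V$, where $V$ collects the factors with $a=n$. Then $V$ is a $\mathfrak{gl}_n$-module, so the tensor identity gives $I_n(T)\cong I_n(T')\otimes V$. By (O1) it suffices to treat $T'$.

The matrix units $E_{1n},\dots,E_{nn}$ act by zero on $T'$. Put
$$\mathfrak u=\operatorname{span}(E_{in}:i<n),\qquad \mathfrak p=\mathfrak{gl}_{n-1}\oplus\mathbb CE_{nn}\oplus\mathfrak u.$$
Inducing in stages gives
$$I_n(T')=U(\mathfrak{gl}_n)\otimes_{U(\mathfrak p)}I_{n-1}(T'),$$
where $\mathfrak u$ acts on $I_{n-1}(T')$ by $0$ and $E_{nn}$ acts by $n-1$.

Let $\mathcal O_n^+$ be the direct summand of $\mathcal O_n$ given by the orbits contained in $\mathbb N^n$. It contains $I_n(T')$. For $M\in\mathcal O_n^+$, let $M^\circ$ be the $(n-1)$-eigenspace of $E_{nn}$. Then $M\mapsto M^\circ$ is an exact functor to weight $\mathfrak{gl}_{n-1}$-modules.

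For $\beta\in\mathbb N^n$, all eigenvalues of $E_{nn}$ on $M(\beta)$ are at least $\beta_n+n-1\ge n-1$. Moreover $M(\beta)^\circ$ is zero or a Verma module of $\mathfrak{gl}_{n-1}$. By finite length, for every $M\in\mathcal O_n^+$ all eigenvalues of $E_{nn}$ are at least $n-1$, and $M^\circ\in\mathcal O_{n-1}$.

Since $\mathfrak u$ lowers the eigenvalue of $E_{nn}$ by one, it kills $M^\circ$. Therefore
$$\operatorname{Hom}_{\mathfrak{gl}_n}(I_n(T'),M)=\operatorname{Hom}_{\mathfrak{gl}_{n-1}}(I_{n-1}(T'),M^\circ).$$
By induction the right side is exact in $M$. So $I_n(T')$ is projective in $\mathcal O_n^+$, and hence in $\mathcal O_n$. ∎

Kraśkiewicz and Pragacz [KP] attach to each $u\in S_N$ a finite-dimensional weight $\mathfrak b_N$-module $\mathcal S_u$ with character $\mathfrak S_u$. We need one further fact about these modules.

**Watanabe's lemma** [Wat, Lemma 4.2 in the arXiv version]. *For $u\in S_N$, put $l_i=\#\{j<i:u(j)>u(i)\}$ and $T_u=\bigotimes_{i=2}^N\bigwedge^{l_i}\mathbb C^{i-1}$. There is an exact sequence of $\mathfrak b_N$-modules*
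$$0\to\mathcal S_u\to T_u\to Q_u\to0,$$
*where $Q_u$ is filtered by modules $\mathcal S_v$ with $v\in S_N$ and $v^{-1}$ lexicographically larger than $u^{-1}$.*

**Proposition 4.** *For each $u\in U_n$ there is a projective $\mathcal P_u\in\mathcal O_n$ with a Verma flag in which $M(\alpha)$ occurs $[y^\alpha]\mathfrak S_u$ times.*

*Proof.* Choose $N\ge n$ with $u\in S_N$. For a weight $\mathfrak b_N$-module $V$, let $V^{[n]}$ be the sum of the weight spaces $V_\alpha$ with $\alpha_{n+1}=\dots=\alpha_N=0$. This defines an exact functor to $\mathfrak b_n$-modules.

On modules with weights in $\mathbb N^N$, this functor commutes with tensor products. It sends $\bigwedge^l\mathbb C^a$ to $\bigwedge^l\mathbb C^{\min(a,n)}$. So by Lemma 3, $I_n(T_v^{[n]})$ is projective for all $v\in S_N$.

We show that $I_n(\mathcal S_v^{[n]})$ is projective for all $v\in S_N$, by downward lexicographic induction on $v^{-1}$. Consider the exact sequence
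$$0\to I_n(\mathcal S_v^{[n]})\to I_n(T_v^{[n]})\to I_n(Q_v^{[n]})\to0 .$$
The last term is zero in the base case. In general it is filtered by projectives, by induction, and so is projective. The sequence therefore splits, and the first term is projective.

Take $\mathcal P_u=I_n(\mathcal S_u^{[n]})$. Since $\mathfrak S_u$ involves only $y_1,\dots,y_n$, the module $\mathcal S_u^{[n]}$ has character $\mathfrak S_u$. ∎

*Proof of Theorem D.* By (O3) and (O4), there is a module $L\in\mathcal O_n$, possibly zero, with $[L]=\sum_v\varepsilon_{w,v}[M(\mu v)]$. Since $\mathcal P_u$ is projective, $\dim\operatorname{Hom}(\mathcal P_u,-)$ is additive on the Grothendieck group. By (O2) and Proposition 4,
$$\phi_{\mu,w}(\mathfrak S_u)=\sum_v\varepsilon_{w,v}\dim\operatorname{Hom}(\mathcal P_u,M(\mu v))=\dim\operatorname{Hom}(\mathcal P_u,L)\ge0.\qquad∎$$

## 4. Condition (1) implies Schubert positivity

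Assume (1). Shift $\lambda$ and $\mu$ so that $\lambda_n\ge0$. Then $\lambda+b$ is a partition. Let $F=\operatorname{Imm}_w(A^b_{\lambda,\mu})$. Choose $N>b_n$ so large that the Schubert expansion of $F$ involves only permutations in $S_N$. By (S3), this expansion can be computed in $H_N$.

Put $t_k=-x_{N+1-k}$. In $H_N[z]$ we have $\prod_{k\le N}(1-x_kz)=1$. Hence in $H_N$,
$$h_{\lambda_i-\mu_j}(x_1,\dots,x_{b_i})=e_{\lambda_i-\mu_j}(t_1,\dots,t_{N-b_i})=[z^{\mu_j+N}]\ z^{\lambda_i+b_i}\prod_{k\le N-b_i}(z+t_k).$$
By (2), again in $H_N$,
$$F=\phi_{\mu+N\mathbf 1,\,w}\Big(y^{\lambda+b}\prod_{i=1}^n\ \prod_{k\le N-b_i}(y_i+t_k)\Big).$$

Both $\lambda+b$ and $(N-b_1,\dots,N-b_n)$ are partitions. By (S1) and (S2), the argument of $\phi$ is a sum of terms $\mathfrak S_u(y)\mathfrak S_v(t)$ with $u\in U_n$ and $v\in U_N$. Theorem D then writes $F$ as a nonnegative integer combination of the classes $\mathfrak S_v(t)$.

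By (S3), each of these classes is zero or a Schubert basis element of $H_N$. So $F$ is Schubert positive. This proves the "if" direction of Theorem B. ∎

## 5. Proof of Theorem A

For a sequence $c=(c_1,\dots,c_n)$ of positive integers, put
$$K_c=\prod_{i=1}^n\prod_{k=1}^{c_i}\frac1{1-x_ky_i}.$$
All infinite sums below are finite in each degree. Theorem A will follow from Theorem D and the next result.

**Theorem 5.** *Let $c_1\ge\dots\ge c_n\ge1$. For each $i$, choose $f_i$ to be either $Y_{i-1}$ or $X_{c_i}$. Then $f_1\cdots f_nK_c$ is a nonnegative integer combination of the products $\kappa_\alpha(x)\mathfrak S_u(y)$.*

We start from (4) and process the variables $y_1,y_2,\dots$ one at a time. Positivity is tracked by a family of cones that interpolates between atoms and Schubert polynomials.

### The operators $\theta_p$

Fix $0\le p<m$. Define a $\mathbb Z[y_1,\dots,y_p]$-linear operator $\theta_p$ on $\mathbb Z[y_1,\dots,y_m]$ by
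$$\theta_p\,\hat\kappa_\alpha(y_{p+1},\dots,y_m)=\begin{cases}\hat\kappa_{\alpha-\mathbf 1}(y_{p+1},\dots,y_m)&\text{if all }\alpha_i\ge1,\\0&\text{otherwise.}\end{cases}$$
By (K1), it has the following properties.

**(T1)** $\theta_p(y_{p+1}\cdots y_m\,g)=g$ for every polynomial $g$.

**(T2)** $\theta_p$ kills every polynomial that does not involve $y_m$.

**(T3)** $\theta_p$ commutes with $\pi_i$ and $\bar\pi_i$ for $p<i<m$.

For (T3), note that the polynomial ring is the direct sum of $\ker\theta_p$ and the ideal $(y_{p+1}\cdots y_m)$. Both summands are $\pi_i$-stable. On the ideal, $\theta_p$ is division by a monomial symmetric in $y_i,y_{i+1}$.

Extend $\theta_p$ linearly over $\mathbb Z[x]$, and put $r=m-p$. Applying (4) in the variables $y_{p+1},\dots,y_m$ and using $\kappa_{\alpha+\mathbf 1}(x)=X_r\kappa_\alpha(x)$ gives
$$\theta_pK_{(c_1,\dots,c_p,r,r-1,\dots,1)}=X_r\,K_{(c_1,\dots,c_p,r,r-1,\dots,1)}.\tag{5}$$

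### The cones

For $0\le p\le m$, let $W_{p,m}=\langle s_{p+1},\dots,s_{m-1}\rangle$. Let $\mathcal C_{p,m}$ be the set of finite sums of polynomials $\bar\pi_\sigma g$, where
$$\sigma\in W_{p,m},\qquad g\in\mathbb Z[y_1,\dots,y_m],\qquad Y_p\,g\text{ is Schubert positive}.$$
Schubert polynomials have nonnegative coefficients, so each one occurring in $Y_pg$ is divisible by $Y_p$. By Lemma 1, $\mathcal C_{p,m}$ is therefore additively generated by the elements
$$\bar\pi_\sigma(\mathfrak S_u/Y_p),\qquad \sigma\in W_{p,m},\quad u\in U_m,\quad 1\notin\{u_1,\dots,u_p\}.\tag{6}$$
By (S1), $\mathcal C_{0,m}$ contains all atoms in $m$ variables. By Lemma 1(a), every element of $\mathcal C_{m,m}$ is Schubert positive.

**Lemma 6.** *For $0\le p<m$,*
$$Y_p\,\mathcal C_{p,m}\subseteq\mathcal C_{p+1,m},\qquad \theta_p\,\mathcal C_{p,m}\subseteq\mathcal C_{p+1,m},\qquad R_{p+1}\,\mathcal C_{p,m}\subseteq\mathcal C_{p,m-1}.$$

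*Proof.* Every $\sigma\in W_{p,m}$ has a length-additive factorization $\sigma=\sigma's_{p+1}s_{p+2}\cdots s_{k-1}$, with $\sigma'\in W_{p+1,m}$ and $p+1\le k\le m$. Since $\bar\pi_i=y_{i+1}\partial_i$,
$$\bar\pi_\sigma=\bar\pi_{\sigma'}\;y_{p+2}\cdots y_k\;\partial_{p+1}\cdots\partial_{k-1}.\tag{7}$$
For any $v\in U_m$, the polynomial $Y_k\,\partial_{p+1}\cdots\partial_{k-1}\mathfrak S_v$ is Schubert positive by (S1). So (7) shows that
$$\bar\pi_\sigma\mathfrak S_v\in\mathcal C_{p+1,m}\qquad(\sigma\in W_{p,m},\ v\in U_m).\tag{8}$$
Now let $G=\bar\pi_\sigma(\mathfrak S_u/Y_p)$ be a generator as in (6).

*First inclusion.* Multiplication by $Y_p$ commutes with $\bar\pi_\sigma$. So $Y_pG=\bar\pi_\sigma\mathfrak S_u$, and (8) applies.

*Second inclusion.* By (T3), $\theta_pG=\bar\pi_\sigma\theta_p(\mathfrak S_u/Y_p)$. If $1$ does not occur in $u$, Lemma 1(a) and (T1) give $\theta_pG=\bar\pi_\sigma\mathfrak S_{u^-}$, and (8) applies.

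Otherwise $u_j=1$ for some $j>p$. Lemma 1(b) gives
$$\mathfrak S_u/Y_p=\pi_j\cdots\pi_{m-1}\big((Y_{j-1}/Y_p)\,\mathfrak S_{u^-}\big).$$
The inner polynomial does not involve $y_m$. So $\theta_pG=0$ by (T2) and (T3).

*Third inclusion.* If $\partial_{p+1}\cdots\partial_{k-1}\mathfrak S_u=0$, then $G=0$ by (7). Otherwise this polynomial is $\mathfrak S_v$ for some $v\in U_m$ with $v_i=u_i$ for $i\le p$.

For $i\ge p+2$ we have $R_{p+1}\bar\pi_i=\bar\pi_{i-1}R_{p+1}$. Hence (7) gives, for some $\sigma''\in W_{p,m-1}$,
$$R_{p+1}G=\bar\pi_{\sigma''}\,g,\qquad g=y_{p+1}\cdots y_{k-1}\,(R_{p+1}\mathfrak S_v)/Y_p .$$
If $v_{p+1}\ne1$, then $Y_{p+1}$ divides $\mathfrak S_v$ by Lemma 1, so $g=0$. If $v_{p+1}=1$, then Lemma 1(b) gives $g=y_{p+1}\cdots y_{k-1}\mathfrak S_{v^-}$. In that case $Y_pg=Y_{k-1}\mathfrak S_{v^-}$ is Schubert positive. In both cases $R_{p+1}G\in\mathcal C_{p,m-1}$. ∎

### Proof of Theorem 5

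First suppose that $c$ is strictly decreasing. For $0\le p\le n$ and $r\ge0$, put
$$F_{p,r}=f_1\cdots f_p\,K_{(c_1,\dots,c_p,r,r-1,\dots,1)}.$$
Call $(p,r)$ *good* if $F_{p,r}$ is a sum of terms $\kappa_\alpha(x)G(y)$ with $G\in\mathcal C_{p,p+r}$. By (4), the pair $(0,c_1)$ is good. The monomial $f_1\cdots f_p$ involves no $y_i$ with $i>p$, so Lemma 6 gives two moves.

1. If $(p,r)$ is good and $r\ge1$, then $(p,r-1)$ is good, because $F_{p,r-1}=R_{p+1}F_{p,r}$.
2. If $(p,r)$ is good, $p<n$ and $r=c_{p+1}$, then $(p+1,r-1)$ is good. Indeed, $F_{p+1,r-1}=f_{p+1}F_{p,r}$. This is either $Y_pF_{p,r}$ or, by (5), $\theta_pF_{p,r}$.

Since $c_i-1\ge c_{i+1}$, these moves give a path
$$(0,c_1)\to(1,c_1-1)\to\dots\to(1,c_2)\to(2,c_2-1)\to\dots\to(n,0).$$
So $(n,0)$ is good. Elements of $\mathcal C_{n,n}$ are Schubert positive, which proves the theorem for strictly decreasing $c$.

For general $c$, apply this case to $\tilde c_i=c_i+n-i$, making the corresponding choices of $f_i$. The coefficient of each $\mathfrak S_u(y)$ is then a key positive polynomial in $x$.

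For $j=1,\dots,n-1$ in turn, put $k=\tilde c_j$, divide by the power of $x_k$ in the monomial prefactor, and apply $R_k$ in the $x$-variables. By Lemma 2, the coefficients remain key positive. Step $j$ lowers the first $j$ entries of the current sequence by one and leaves the others fixed, both in the kernel and in the prefactor. So entry $i$ is lowered $n-i$ times, and the final series is $f_1\cdots f_nK_c$. ∎

### Proof of Theorem A

Choose $N\ge\lambda_1$ and put
$$\gamma_i=N-\lambda_{n+1-i},\qquad \nu_i=N-\mu_{n+1-i},\qquad c_i=b_{n+1-i}.$$
All three sequences are weakly decreasing, and $\gamma$ is a partition. Reversing the rows and the columns of $A^b_{\lambda,\mu}$ gives the matrix with entries
$$h_{\nu_j-\gamma_i}(x_1,\dots,x_{c_i})=[z^{\nu_j}]\ z^{\gamma_i}\prod_{k\le c_i}(1-x_kz)^{-1}.$$
Conjugation by $w_0$ preserves lengths and Kazhdan–Lusztig polynomials. So (2) gives
$$\operatorname{Imm}_w(A^b_{\lambda,\mu})=\phi_{\nu,\,w_0ww_0}\big(y^\gamma K_c\big).\tag{9}$$

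Choose $f_1=Y_0=1$. For $i\ge2$, choose $f_i=Y_{i-1}$ if $\gamma_{i-1}>\gamma_i$, and $f_i=X_{c_i}$ if $\gamma_{i-1}=\gamma_i$. With $j=n+1-i$, the second case occurs exactly when $\lambda_j=\lambda_{j+1}$, and then $f_i=X_{b_j}$. Hence
$$D_{\lambda,b}\,y^\gamma=y^\eta f_1\cdots f_n$$
for a partition $\eta$.

By Theorem 5 and (S1), $D_{\lambda,b}\,y^\gamma K_c$ is a nonnegative integer combination of the products $\kappa_\alpha(x)\mathfrak S_u(y)$. Apply $\phi_{\nu,w_0ww_0}$, which reads only one degree in $y$. By (9) and Theorem D, $D_{\lambda,b}\operatorname{Imm}_w(A^b_{\lambda,\mu})$ is key positive. ∎

## 6. Sharpness

**Lemma 7.** *Fix $\lambda$ and $b$. For $i<n$, put $d_i=\lambda_i-\lambda_{i+1}$ and*
$$G_i=h_{d_i}(x_1,\dots,x_{b_i})\,h_1(x_1,\dots,x_{b_{i+1}})-h_{d_i+1}(x_1,\dots,x_{b_i}).$$
*Each of $1,G_1,\dots,G_{n-1}$ is a nonnegative integer combination of Kazhdan–Lusztig immanants of $A^b_{\lambda,\mu}$, for a suitable $\mu$.*

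*Proof.* For $A=(a_{ij})$, write $A^v=\prod_ja_{j,v(j)}$. By (O3), the matrices $(P_{v,w}(1))$ and $(\varepsilon_{w,v})$ are mutually inverse. So
$$A^v=\sum_wP_{v,w}(1)\operatorname{Imm}_w(A).\tag{10}$$
Taking $\mu=\lambda$ and $v$ the identity gives the constant $1$.

For $G_i$, obtain $\alpha$ from $\lambda$ by replacing $(\lambda_i,\lambda_{i+1})$ with $(\lambda_{i+1},\lambda_{i+1}-1)$. Write $\alpha=\mu v$ with $\mu$ weakly decreasing. Then $v(i)<v(i+1)$, and $G_i=A^v-A^{vs_i}$ for $A=A^b_{\lambda,\mu}$.

For strictly decreasing $\mu'$, there is the standard embedding $M(\mu'vs_i)\subset M(\mu'v)$. So (O3) gives $P_{v,w}(1)\ge P_{vs_i,w}(1)$ for all $w$. Now apply (10). ∎

*Proof of the "only if" direction of Theorem B.* Suppose $l=b_{i+1}>b_i+d_i$. We have $h_{d_i}(x_1,\dots,x_{b_i})=\mathfrak S_\sigma$ for a permutation $\sigma\in S_{b_i+d_i}$. This permutation fixes every integer $\ge l$, so Monk's formula gives
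$$\mathfrak S_\sigma\,h_1(x_1,\dots,x_l)=\mathfrak S_{\sigma s_l}.$$
Thus $G_i$ is a difference of two Schubert polynomials. They are distinct, since only the first involves $x_l$. So $G_i$ is not Schubert positive, and by Lemma 7 some immanant is not Schubert positive. ∎

*Proof of Theorem C.* By Lemma 7, $x^\delta$ and all $x^\delta G_i$ are key positive. By (K2), applying any $\bar\pi_k$ to them gives a polynomial with nonnegative coefficients.

If $\delta_k<\delta_{k+1}$, then $\bar\pi_kx^\delta$ has negative coefficients. So $\delta$ is weakly decreasing.

Now suppose $\lambda_i=\lambda_{i+1}$, and put $k=b_i<b_{i+1}$. Then $G_i=x_{k+1}+\dots+x_{b_{i+1}}$. If $\delta_k=\delta_{k+1}$, then $\bar\pi_k(x^\delta G_i)=-x^\delta x_{k+1}$, which is impossible.

Hence $\delta_{b_i}>\delta_{b_i+1}$ whenever $\lambda_i=\lambda_{i+1}$. The $b_i$ are distinct, so for every $k$,
$$\delta_k\ge\#\{i:\lambda_i=\lambda_{i+1},\ b_i\ge k\}.$$
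The right side is the exponent of $x_k$ in $D_{\lambda,b}$. ∎

## 7. Consequences

When the flag has repeated entries, the factor $D_{\lambda,b}$ can sometimes be dropped. The next argument also proves the strict case of Theorem A without using §5.

**Corollary 8.** *Suppose that whenever $\lambda_{i-1}=\lambda_i$, we have $\lambda_i+b_i\le\lambda_j+b_j$ for all $j<i$. Then every $\operatorname{Imm}_w(A^b_{\lambda,\mu})$ is key positive.*

*Proof.* Put $b'_i=\min_{j\le i}(\lambda_j+b_j)-\lambda_i$. Then $b'_1=b_1$ and $b'_i=\min(b_i,\ b'_{i-1}+\lambda_{i-1}-\lambda_i)$. So $b'$ is a flag satisfying (1). By Theorem B, $\operatorname{Imm}_w(A^{b'}_{\lambda,\mu})$ is Schubert positive, hence key positive.

If $b'_i<b_i$, the hypothesis forces $\lambda_{i-1}>\lambda_i$, and therefore $b'_{i-1}<b'_i$. For $i=n,n-1,\dots,2$ in turn, apply $\pi_k$ successively for $k=b'_i,\dots,b_i-1$.

At each step the earlier rows have flag less than $k$, and the later rows have flag greater than $k$. Their entries are thus symmetric in $x_k,x_{k+1}$. Since $\pi_kh_r(x_1,\dots,x_k)=h_r(x_1,\dots,x_{k+1})$, the step raises the flag of row $i$ by one. The process ends at $\operatorname{Imm}_w(A^b_{\lambda,\mu})$, and each $\pi_k$ preserves key positivity. ∎

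Next we obtain a flagged version of Haiman's theorem on ordinary immanants.

**Corollary 9.** *Let $\chi$ be a character of $S_n$, let $A=A^b_{\lambda,\mu}$, and put $F=\sum_v\chi(v)A^v$. Then $D_{\lambda,b}F$ is key positive. If (1) holds, $F$ is Schubert positive.*

*Proof.* By (10), $F=\sum_w\big(\sum_v\chi(v)P_{v,w}(1)\big)\operatorname{Imm}_w(A)$. The inner sums are nonnegative integers by [Ha, Lemma 1.1]. Apply Theorems A and B. ∎

Finally, let $\lambda/\mu$ and $\nu/\tau$ be skew shapes, with all four partitions padded to length $k$, and let $b$ be a flag of length $k$. The flagged skew Schur polynomial is [Wac]
$$s^b_{\lambda/\mu}=\det\big(h_{\lambda_i-i-\mu_j+j}(x_1,\dots,x_{b_i})\big).$$
Write $\vee$ and $\wedge$ for componentwise maximum and minimum, and put
$$g_i=\min(\lambda_i,\nu_i)-\max(\lambda_{i+1},\nu_{i+1})+1\qquad(1\le i<k).$$

**Corollary 10.** *Let $F$ be either of*
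$$s^b_{\lambda/\mu}\,s^b_{\nu/\tau},\qquad s^b_{(\lambda\vee\nu)/(\mu\vee\tau)}\,s^b_{(\lambda\wedge\nu)/(\mu\wedge\tau)}-s^b_{\lambda/\mu}\,s^b_{\nu/\tau}.$$

*(a) If all $g_i\ge0$, then $F\cdot\prod_{i:\,\lambda_i=\nu_i}X_{b_i}\cdot\prod_{i:\,g_i=0}X_{b_i}$ is key positive.*

*(b) If $g_i\ge b_{i+1}-b_i$ for all $i$, then $F$ is Schubert positive.*

*Proof.* Form a $2k\times2k$ flagged Jacobi–Trudi matrix as follows. Rows $2i-1$ and $2i$ have parameters $\max(\lambda_i,\nu_i)-i$ and $\min(\lambda_i,\nu_i)-i$, and both have flag $b_i$. The column parameters are the numbers $\mu_j-j$ and $\tau_j-j$, in weakly decreasing order. The successive differences of the row parameters are $|\lambda_1-\nu_1|,g_1,|\lambda_2-\nu_2|,g_2,\dots$.

The first choice of $F$ is a product $\Delta_{I,J}\Delta_{I',J'}$ of complementary minors of this matrix. It is a sum of Temperley–Lieb immanants by [RS1, Proposition 4.3]. The second choice is
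$$\Delta_{I\vee I',J\vee J'}\,\Delta_{I\wedge I',J\wedge J'}-\Delta_{I,J}\,\Delta_{I',J'},$$
which is a sum of Temperley–Lieb immanants by [LPP, §3]. Apply Theorems A and B. ∎

The product and log-concavity positivity statements of [PW] are exactly the case of (a) in which the monomial factor is $1$. Part (b) is a Schubert-positive inequality of Lam–Postnikov–Pylyavskyy type. Guo, Kang and Liu [GKL] ask for inequalities of this type and conjecture one for vexillary permutations; we do not claim to settle their conjecture.
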